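# Non-uniqueness for the Calderón problem with disjoint data: arbitrary metrics on planar surfaces, and the ball in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daudé, Kamran and Nicoleau showed that a rotationally symmetric metric on a cylinder is not determined by the Dirichlet-to-Neumann map from one boundary circle to the other. We prove this for every smooth metric, potential and conductivity on a cylinder. We prove the same for data on two separated arcs of one boundary circle of any surface of genus zero. Together with a theorem of Imanuvilov, Uhlmann and Yamamoto, this settles the problem on the disc for sets with disjoint closures: every smooth potential is determined if the sets interlace, and none is determined otherwise. In dimension $n\ge3$ we give smooth counterexamples on the ball, with data on any two disjoint closed caps. They include arbitrarily many metrics with the same data, no two of which are conformally diffeomorphic.

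## 1. Introduction

Manifolds are compact and connected, with smooth boundary. Coefficients and solutions are real and smooth up to the boundary. Let $\Gamma_D,\Gamma_N\subset\partial M$ be disjoint nonempty open sets. Call a potential $q$ *nonresonant* if $0$ is not a Dirichlet eigenvalue of $-\Delta_g+q$. For such $q$, put
$$
\Lambda_{g,q}f=\partial_\nu u|_{\Gamma_N},\qquad (-\Delta_g+q)u=0,\quad u|_{\partial M}=f\in C_c^\infty(\Gamma_D).
$$
The data of a metric at frequency $\lambda\in\mathbb R$ are $\Lambda_g(\lambda)=\Lambda_{g,-\lambda}$. Our $\lambda$ is called $\lambda^2$ in [1]. Whenever we write one of these maps, nonresonance is part of the assertion. The data of a scalar conductivity $\gamma>0$ are $\Lambda^\gamma f=\gamma\partial_\nu u|_{\Gamma_N}$, where now $\operatorname{div}_g(\gamma\nabla u)=0$. By density, these maps determine their extensions to Sobolev data supported in $\Gamma_D$.

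### Previous results

**Non-uniqueness.** Daudé, Kamran and Nicoleau [1, Theorem 1.1] proved that, for $\lambda\neq0$, a metric $f(x)(dx^2+dy^2)$ on $[0,1]\times S^1$ shares its data with an infinite-dimensional family of metrics, provided $\Gamma_D$ and $\Gamma_N$ lie in different boundary circles. They also found conformally related counterexamples on $[0,1]\times T^2$ [1, Theorem 1.2].

In [2] they showed that the latter examples come from a gauge invariance. For $n\ge3$, the metrics $g$ and $c^4g$ have the same data if
$$
\Delta_gc^{n-2}+\lambda(c^{n-2}-c^{n+2})=0,\qquad c=1\ \text{ on }\Gamma_D\cup\Gamma_N. \tag{1}
$$
They ask whether the data determine a potential (their question (Q3)), and whether they determine a metric up to diffeomorphisms and conformal gauges (their question (Q4)). Their smooth counterexamples to these questions are conformal to product cylinders and rely on separation of variables. They require $\Gamma_D$ and $\Gamma_N$ to lie in different boundary components. See the survey [3], which also discusses manifolds with corners.

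Ylinen [7] recently constructed, in every dimension $n\geq2$, a pair of nonisometric closed manifolds with the same interior wave data on disjoint sets. Taking products of these with a manifold with boundary produces neither a surface nor a ball. Other counterexamples concern nonsmooth metrics [4], or different equations, in which anisotropic coefficients vary while a zeroth-order term is prescribed [5, 6].

**Uniqueness.** We use the following two theorems, and only in Corollaries 2 and 4.

* *Imanuvilov–Uhlmann–Yamamoto* [8]. Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected. Suppose that $\Gamma_D$ and $\Gamma_N$ each consist of two arcs, and that the four arcs have disjoint closures and alternate along $\partial\Omega$. Then the data determine a smooth potential.
* *Kenig–Salo* [9, Theorem 2.3, applied to the ball]. On the Euclidean unit ball of dimension $n\ge3$, the data with $\Gamma_D=\{x_1<0\}$ and $\Gamma_N=\{x_1>0\}$ determine a smooth potential.

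For coinciding sets $\Gamma_D=\Gamma_N$, with $n\ge3$ and $\lambda=0$, uniqueness of smooth metrics up to diffeomorphism has been announced in [10].

### New results

An *$m$-parameter deformation* of a function $q$ is a smooth family $q_t$, with $t$ near $0\in\mathbb R^m$, such that $q_0=q$ and the $m$ functions $\partial_{t_j}q_t|_{t=0}$ are linearly independent. We shrink the parameter set so that the $q_t$ are distinct.

**Theorem 1.** *Let $(M,g)$ be any oriented Riemannian surface of genus zero. Assume one of the following:*

* *(a) $\Gamma_D$ and $\Gamma_N$ are contained in two disjoint closed arcs of the same boundary circle;*
* *(b) $M$ is an annulus, and $\Gamma_D$ and $\Gamma_N$ lie in different boundary circles.*

*Then the following hold for every $m\ge1$.*

1. *Every nonresonant $q$ has an $m$-parameter deformation with $\Lambda_{g,q_t}=\Lambda_{g,q}$ and $q_t=q$ on $\Gamma_D\cup\Gamma_N$.*
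2. *For every $\lambda\ne0$ outside the Dirichlet spectrum, the function $1$ has an $m$-parameter deformation $c_t>0$ with $\Lambda_{c_tg}(\lambda)=\Lambda_g(\lambda)$ and $c_t=1$ on $\Gamma_D\cup\Gamma_N$. No two of the metrics $c_tg$ are related by a diffeomorphism equal to the identity on $\Gamma_N$. The parameters belonging to any one isometry class form a set of Hausdorff dimension at most $3$.*
3. *Every conductivity $\gamma$ has an $m$-parameter deformation with $\Lambda^{\gamma_t}=\Lambda^\gamma$ and $\gamma_t=\gamma$ on all of $\partial M$.*

Case (b) removes the symmetry hypothesis from [1, Theorem 1.1]. Case (a) also removes the need for two boundary components. It includes the flat disc with $q=0$, and the two gaps between the arcs may be arbitrarily short. The restriction $\lambda\ne0$ in part 2 is made because at $\lambda=0$ these conformal changes are already a gauge.

Say that two subsets of a circle *interlace* if there are four points in cyclic order that belong alternately to one and to the other.

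**Corollary 2.** *Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected, and suppose $\overline{\Gamma_D}\cap\overline{\Gamma_N}=\emptyset$. If the two sets interlace, the data determine every nonresonant potential. If they do not interlace, the data determine no nonresonant potential.*

The first half is due to [8]. The second half is new.

Let $\mathbb B\subset\mathbb R^n$ be the closed unit ball, with Euclidean metric $g_E$.

**Theorem 3.** *Let $n\ge3$, and let $\Gamma_D$ and $\Gamma_N$ be contained in two disjoint closed spherical caps of $\partial\mathbb B$.*

1. *There is a one-parameter family of distinct potentials $q\ge0$, vanishing near both caps, with the same $\Lambda_{g_E,q}$. There is a one-parameter family of distinct scalar conductivities, equal to $1$ on $\partial\mathbb B$, with the same $\Lambda^\gamma$. These families can be taken arbitrarily $C^\infty$-close to $0$ and to $1$, respectively.*
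2. *For every $\lambda\in\mathbb R$ and every $m$, there are $m$ smooth metrics on $\mathbb B$ with the same $\Lambda_g(\lambda)$, no two of which are conformally diffeomorphic. The metrics coincide at all points of the caps. If $\lambda=0$, they can be taken arbitrarily $C^\infty$-close to $g_E$.*

Diffeomorphisms and the gauge (1) both preserve the conformal type. Thus (Q3) and (Q4) have negative answers even on the ball. In contrast with the examples of [1, 2, 3], not even the conformal type is determined. Theorem 3 also shows that the hemispheres in the Kenig–Salo theorem cannot be replaced by smaller caps.

**Corollary 4.** *Let $n\ge3$ and $0\le\delta<1$. On $\partial\mathbb B$ take $\Gamma_D=\{x_1<-\delta\}$ and $\Gamma_N=\{x_1>\delta\}$. Then $q\mapsto\Lambda_{g_E,q}$ is injective if and only if $\delta=0$.*

Theorem 1 applies to all coefficients, whereas Theorem 3 constructs particular ones. We do not claim that $g_E$ itself has a nontrivial partner when $n\ge3$.

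## 2. A transformation on surfaces

We use the twice iterated Moutard transformation. It is classical; see Taimanov and Tsarev [11] for its use in constructing smooth potentials. Novikov and Taimanov [12] computed the effect of a single Moutard transformation on the full Dirichlet-to-Neumann map. The new point here is a choice of the two generating solutions for which the disjoint data do not change.

On an oriented surface, put
$$
W(u,v)=*(u\,dv-v\,du).
$$
This form is closed when $u$ and $v$ both solve $(-\Delta_g+q)u=0$. It vanishes at every point where $u=v=0$.

**Lemma 5.** *Let $\alpha,\beta,u$ be solutions for the potential $q$. Suppose that*
$$
d\theta=W(\alpha,\beta),\qquad dA=W(\alpha,u),\qquad dB=W(\beta,u),\qquad \theta>0 .
$$
*Then $u+(\alpha B-\beta A)/\theta$ is a solution for the potential $q-2\Delta_g\log\theta$.*

*Proof.* The claim is local, and $*$ is conformally invariant on one-forms. Using isothermal coordinates and absorbing the conformal factor into $q$, we may assume $g=dx^2+dy^2$ and $*dx=dy$. Put $\{a,b\}=a_xb_y-a_yb_x$ and $J=\{\alpha,\beta\}$. Then
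$$
W(a,b)=(ba_y-ab_y)\,dx+(ab_x-ba_x)\,dy,\qquad \langle W(a,b),dc\rangle=a\{b,c\}-b\{a,c\}.
$$
Consequently,
$$
\begin{gathered}
\Delta\theta=-2J,\qquad \nabla\theta\cdot\nabla\alpha=-J\alpha,\qquad \nabla\theta\cdot\nabla\beta=-J\beta,\\
\nabla B\cdot\nabla\alpha-\nabla A\cdot\nabla\beta=\nabla\theta\cdot\nabla u+2Ju .
\end{gathered} \tag{2}
$$
Let $F=\theta u+\alpha B-\beta A$. Since $u\,d\theta+\alpha\,dB-\beta\,dA=0$, we have $\nabla F=\theta\nabla u+B\nabla\alpha-A\nabla\beta$. By (2),
$$
\Delta F=qF+2(\nabla\theta\cdot\nabla u+Ju),\qquad
\nabla\theta\cdot\nabla F=\theta(\nabla\theta\cdot\nabla u+Ju)-JF .
$$
Hence $\theta\Delta F-2\nabla\theta\cdot\nabla F=q\theta F-F\Delta\theta$. The quotient rule gives
$$
\Delta\frac F\theta=\Big(q-\frac{2\Delta\theta}{\theta}+\frac{2|\nabla\theta|^2}{\theta^2}\Big)\frac F\theta=(q-2\Delta\log\theta)\frac F\theta .\qquad\blacksquare
$$

Fix a nonresonant $q$. In each case of Theorem 1 we now define a normalized primitive $[u,v]$ of $W(u,v)$, and a class of *admissible pairs* $(\alpha,\beta)$.

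**Case (a).** Let $D\supset\Gamma_D$ and $N\supset\Gamma_N$ be disjoint closed arcs of a boundary circle $C$. Let $I_1,I_2$ be the two open arcs that make up $C\setminus(D\cup N)$.

Suppose that two solutions $u,v$ vanish on $N$ and on $\partial M\setminus C$. Then $W(u,v)$ vanishes on these sets. Since $M$ has genus zero, the boundary circles other than $C$ generate $H_1(M)$. So $W(u,v)$ is exact. Let $[u,v]$ be its primitive that vanishes on $N$.

A pair of solutions is admissible if
$$
\alpha|_{\partial M}\in C_c^\infty(I_1),\qquad \beta|_{\partial M}\in C_c^\infty(I_2).
$$

**Case (b).** By uniformization, we may take $M=[0,\pi]\times(\mathbb R/L\mathbb Z)$ with $g=\varrho(x,y)(dx^2+dy^2)$. We may assume $\Gamma_D\subset D=\{x=0\}$ and $\Gamma_N\subset N=\{x=\pi\}$. We work on the covering strip $[0,\pi]\times\mathbb R$.

For solutions $u,v$ on the strip that vanish on $N$, let $[u,v]$ be the primitive of $W(u,v)$ that vanishes on $N$. Say that a function $u$ has *multiplier* $z>0$ if $u(x,y+L)=zu(x,y)$. If $u$ and $v$ have multipliers $z$ and $z'$, then $[u,v]$ has multiplier $zz'$, by uniqueness of the normalized primitive.

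A pair of solutions on the strip is admissible if both vanish on $D\cup N$ and they have reciprocal multipliers. Then $[\alpha,\beta]$ is a function on $M$.

**Proposition 6.** *In either case, let $(\alpha,\beta)$ be admissible, and suppose $\theta=1+[\alpha,\beta]>0$. Then*
$$
\tilde q=q-2\Delta_g\log\theta
$$
*is nonresonant, equals $q$ on $D\cup N$, and satisfies $\Lambda_{g,\tilde q}=\Lambda_{g,q}$.*

*Proof.* Along $D\cup N$ both $\alpha$ and $\beta$ vanish. So $d\theta=0$ there, and $d\alpha$ and $d\beta$ are both conormal, which gives $J=0$. By (2), $\tilde q=q$ on $D\cup N$.

Let $u$ be the solution for $q$ with boundary value $f\in C_c^\infty(\Gamma_D)$. Put
$$
\mathcal Tu=u+E/\theta,\qquad E=\alpha[\beta,u]-\beta[\alpha,u]. \tag{3}
$$
This is a function on $M$; in case (b) both terms of $E$ have multiplier $1$. By Lemma 5, $\mathcal Tu$ is a solution for $\tilde q$.

We claim that $E=0$ on $\partial M$. In case (b) this holds because $\alpha=\beta=0$ there. In case (a), both $\beta$ and $u$ vanish on the connected arc $N\cup I_1$. Thus $[\beta,u]$ is constant on that arc, and the constant is $0$. On $\partial M\setminus I_1$ we have $\alpha=0$. So $\alpha[\beta,u]=0$ on all of $\partial M$. The same argument with $N\cup I_2$ gives $\beta[\alpha,u]=0$ on $\partial M$.

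On $N$, all four factors in $E$ vanish, so $dE=0$ there. Therefore
$$
\mathcal Tu|_{\partial M}=f,\qquad \partial_\nu\mathcal Tu|_N=\partial_\nu u|_N . \tag{4}
$$

Finally, let $\psi$ be a solution for $\tilde q$ that vanishes on $\partial M$. Green's formula for $\psi$ and $\mathcal Tu$ gives $\int_{\partial M}f\,\partial_\nu\psi=0$ for all $f\in C_c^\infty(\Gamma_D)$. So $\psi$ has zero Cauchy data on $\Gamma_D$, and $\psi=0$ by unique continuation. Thus $\tilde q$ is nonresonant, and (4) says that the data agree. $\blacksquare$

## 3. Proof of Theorem 1 and Corollary 2

Every $[\alpha,\beta]$ has zero Cauchy data on $N$. By unique continuation,
$$
\Delta_g\text{ is injective on the linear span of the functions }[\alpha,\beta]. \tag{5}
$$

### Part 1 in case (a)

Choose admissible pairs $(\alpha_j,\beta)$, $1\le j\le m$, with $\beta\ne0$ and the $\alpha_j$ linearly independent. For small $t$, Proposition 6 applies to
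$$
q_t=q-2\Delta_g\log\Big(1+\sum_jt_j[\alpha_j,\beta]\Big).
$$
The derivatives at $t=0$ are $-2\Delta_g[\alpha_j,\beta]$.

Suppose they are linearly dependent. By (5), $[\alpha,\beta]=0$ for some nonzero linear combination $\alpha$ of the $\alpha_j$. Then $\alpha/\beta$ is locally constant where $\beta\ne0$. By unique continuation, $\alpha$ is a constant multiple of $\beta$ on $M$. This is impossible, because their boundary values are nonzero and have disjoint supports.

### Part 1 in case (b)

Here we must first construct admissible pairs.

**Lemma 7.** *In case (b), the functions $[\alpha,\beta]$, with $(\alpha,\beta)$ admissible, span an infinite-dimensional space.*

*Proof.* Put $Q=\varrho q$, and use the measure $dx\,dy$ on $M$. For $\zeta\in\mathbb R$ and a function $v$ on $M$, the function $e^{\zeta y}v$ is a solution on the strip if and only if
$$
(P_\zeta+Q)v=0,\qquad P_\zeta=-\partial_x^2-(\partial_y+\zeta)^2 .
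$$
With Dirichlet conditions, $P_\zeta$ has the orthogonal eigenbasis $\sin(jx)e^{i\eta y}$, where $j\ge1$ and $\eta\in\frac{2\pi}L\mathbb Z$. The eigenvalues are $j^2-(\zeta+i\eta)^2$.

Let $k\ge1$ be an integer, let $e_k=(2/\pi L)^{1/2}\sin kx$, and suppose $\big||\zeta|-k\big|\le\frac12$. An eigenvalue with $\eta\neq0$ has modulus at least $2|\zeta||\eta|\ge k|\eta|$. An eigenvalue with $\eta=0$ and $j\ne k$ has modulus at least $k/2$. Hence $P_\zeta$ has an inverse $R_\zeta$ on $e_k^\perp$. Extend it by $R_\zeta e_k=0$. Then, as operators on $L^2$,
$$
\|R_\zeta\|+\|\partial_yR_\zeta\|\le C/k ,
$$
with $C$ depending only on $L$. The operator $R_\zeta$ preserves real functions, is norm-continuous in $\zeta$, and satisfies $R_\zeta^*=R_{-\zeta}$.

For large $k$ define $v_\zeta=(1+R_\zeta Q)^{-1}e_k$. Then $v_\zeta=e_k-R_\zeta Qv_\zeta$ belongs to $H^2\cap H^1_0$, and
$$
\|v_\zeta-e_k\|_{L^2}+\|\partial_yv_\zeta\|_{L^2}=O(1/k). \tag{6}
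$$
Moreover,
$$
(P_\zeta+Q)v_\zeta=d(\zeta)e_k,\qquad d(\zeta)=k^2-\zeta^2+\langle Qv_\zeta,e_k\rangle .
$$
The function $d$ is real and continuous. It is even in $\zeta$: expand $v_\zeta$ in a Neumann series and note that $Q(R_\zeta Q)^j$ has adjoint $Q(R_{-\zeta}Q)^j$.

Since $d(k\mp\frac12)=\pm k+O(1)$, for large $k$ there is $\zeta_k\in(k-\frac12,k+\frac12)$ with $d(\pm\zeta_k)=0$. Put $v_\pm=v_{\pm\zeta_k}$. These functions are smooth by elliptic regularity, and
$$
\alpha_k=e^{\zeta_ky}v_+,\qquad \beta_k=e^{-\zeta_ky}v_-
$$
form an admissible pair. By (6),
$$
\frac{\partial_x[\alpha_k,\beta_k]}{2\zeta_k}
=v_+v_-+\frac{v_-\partial_yv_+-v_+\partial_yv_-}{2\zeta_k}
=\frac{1-\cos2kx}{\pi L}+O_{L^1}(1/k).
$$
This sequence is bounded in $L^1(M)$ and has no convergent subsequence. So it does not lie in a finite-dimensional space. $\blacksquare$

Choose admissible pairs $(\alpha_j,\beta_j)$, $1\le j\le m$, with the $[\alpha_j,\beta_j]$ linearly independent. Apply Proposition 6 to $(t_1\alpha_1,\beta_1)$.

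Formula (3) makes sense for every solution on the strip that vanishes on $N$. It preserves boundary values and multipliers. By Lemma 5, it therefore carries the remaining $m-1$ pairs to admissible pairs for the new potential. Apply Proposition 6 to the transformed second pair, with its first entry multiplied by $t_2$, and continue in this way.

After $m$ steps we obtain a smooth family $q_t$, defined for small $t$. It has the same data as $q$ and the same values on $D\cup N$. The $i$th step is the identity when $t_i=0$. Hence
$$
\partial_{t_j}q_t|_{t=0}=-2\Delta_g[\alpha_j,\beta_j],
$$
and these functions are linearly independent by (5). This proves part 1.

If $Q$ depends only on $x$, one can take $\alpha,\beta=e^{\pm\zeta y}v(x)$, where $v$ is a Dirichlet eigenfunction of $-\partial_x^2+Q$ with eigenvalue $\zeta^2$. Then $[\alpha,\beta]=-2\zeta\int_x^\pi v^2$, and one recovers the isospectral deformation formula used in [1].

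### Part 2

Apply part 1 to $q=-\lambda$, and put $c_t=-q_t/\lambda$. This is positive for small $t$ and equals $1$ on $\Gamma_D\cup\Gamma_N$. We have
$$
-\Delta_{c_tg}-\lambda=c_t^{-1}(-\Delta_g+q_t),
$$
and the unit normals of $g$ and $c_tg$ agree on $\Gamma_N$. So $\Lambda_{c_tg}(\lambda)=\Lambda_g(\lambda)$.

An isometry between two metrics of the family belongs to the conformal group $G$ of $(M,g)$. If it is the identity on a boundary arc, it preserves orientation and is therefore holomorphic. By Schwarz reflection and the identity theorem, it is the identity on $M$.

The group $G$ is a Lie group of dimension at most $3$ with finitely many components. By linear independence of the derivatives, there are interior points $p_1,\dots,p_m$ such that $t\mapsto(c_t(p_i))_i$ is a diffeomorphism near $0$. Under this map, the parameters in the isometry class of $c_{t_0}g$ go into the image of the smooth map
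$$
G\to\mathbb R^m,\qquad \Phi\mapsto\Big(\frac{\Phi^*(c_{t_0}g)}{g}(p_i)\Big)_i .
$$
That image has Hausdorff dimension at most $3$.

### Part 3

Put $w=\sqrt\gamma$ and $q=\Delta_gw/w$. This potential is nonresonant, because $u\mapsto wu$ identifies solutions of the conductivity equation with solutions for $q$.

Take $q_t$ from part 1, and let $w_t$ be the solution for $q_t$ with boundary value $w|_{\partial M}$. It depends smoothly on $t$ and is positive for small $t$. Put $\gamma_t=w_t^2$.

A function $u$ solves the conductivity equation for $\gamma_t$ exactly when $w_tu$ is a solution for $q_t$. If $u|_{\partial M}=f\in C_c^\infty(\Gamma_D)$, then $u=0$ on $\Gamma_N$, and so
$$
\Lambda^{\gamma_t}f=w\,\Lambda_{g,q_t}(wf). \tag{7}
$$
The right side does not depend on $t$. Since $q_t=\Delta_g\sqrt{\gamma_t}/\sqrt{\gamma_t}$, a linear relation among the derivatives of $\gamma_t$ at $0$ would give one among those of $q_t$. This completes the proof of Theorem 1. $\blacksquare$

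### Proof of Corollary 2

If the sets interlace, choose four small alternating arcs, compactly contained in $\Gamma_D$ and $\Gamma_N$ respectively, and apply [8].

Suppose they do not interlace. Then their closures do not interlace either, since four alternating points of the closures could be moved slightly into the open sets. So $\overline{\Gamma_D}$ lies in a single component $I$ of $\partial\Omega\setminus\overline{\Gamma_N}$. Choose a closed arc $D\subset I$ containing $\overline{\Gamma_D}$, and put $N=\partial\Omega\setminus I$. Case (a) of Theorem 1 applies. $\blacksquare$

## 4. The ball

The ball with two boundary points removed is conformal to an infinite cylinder over a hemisphere. We place a layered medium between the two caps. The data then depend only on its transmission coefficients.

### 4.1. The operators

Two disjoint spheres can be made concentric by a Möbius transformation. Hence some Möbius transformation takes $\mathbb B$ to $\{y_n\ge0\}\cup\{\infty\}$ and takes the two caps to the boundary sets $\{|y|\le e^{-R}\}$ and $\{|y|\ge e^R\}\cup\{\infty\}$, for some $R>0$. Write $y=e^s\omega$, where $\omega$ lies in the closed hemisphere $S=\{\omega\in S^{n-1}:\omega_n\ge0\}$ with round metric $h$.

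This identifies $\mathbb B$, minus two boundary points $s=\pm\infty$, with $\mathbb R\times S$. We have
$$
g_E=\rho^2(ds^2+h),\qquad \Gamma_D\subset\{s\le-R\},\qquad \Gamma_N\subset\{s\ge R\}.
$$
Here $\rho=C|y|/|y-y_0|^2$, with $y_0$ in the open lower half-space, so $\rho$ is bounded. Put $\kappa=(n-2)/2$. Covariance of the conformal Laplacian gives
$$
-\Delta_{g_E}=\rho^{-\kappa-2}(-\partial_s^2-\Delta_h+\kappa^2)\rho^\kappa .
$$

Let $X=\omega_1\partial_{\omega_2}-\omega_2\partial_{\omega_1}$. Since $n\ge3$, this field generates an isometric circle action on $S$ and is tangent to $\partial S$. For nonnegative $a,b\in C_c^\infty(-R,R)$, define
$$
P_{a,b}=\rho^{-\kappa-2}\big(-\partial_s^2-\Delta_h+\kappa^2-a(s)X^2+b(s)\big)\rho^\kappa .
$$
This operator equals $-\Delta_{g_E}$ near $\{|s|\ge R\}$, so it has smooth coefficients on $\mathbb B$. For $u$ vanishing on $\partial\mathbb B$ and $U=\rho^\kappa u$,
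$$
\int_{\mathbb B}u\,P_{a,b}u\,dx=\int_{\mathbb B}|\nabla u|^2dx+\int_{\mathbb R\times S}\big(a(XU)^2+bU^2\big)\,ds\,d\omega .
$$
So its Dirichlet problem is uniquely solvable. The operator is real and formally self-adjoint, and therefore has the form
$$
P_{a,b}=-\operatorname{div}(\mathsf A\nabla\,\cdot\,)+V,\qquad \mathsf A=I+\rho^{-2}a\,X\otimes X, \tag{8}
$$
with $V$ smooth. In particular, $P_{0,b}=-\Delta_{g_E}+\rho^{-2}b$.

### 4.2. Reduction to transfer matrices

Let $p\in C_c^\infty(\mathbb R)$ and $k>0$. A solution of $-Y''+(k^2+p)Y=0$ equals $c_1e^{ks}+c_2e^{-ks}$ to the left of $\operatorname{supp}p$, and $d_1e^{ks}+d_2e^{-ks}$ to the right. Define the matrix $T=T_k(p)$ by $d=Tc$. Constancy of the Wronskian gives $\det T=1$.

Write $p\sim\tilde p$ if $T_k(p)$ and $T_k(\tilde p)$ have the same diagonal entries for every $k>0$.

**Lemma 8.** *Suppose $l^2a+b\sim l^2\tilde a+\tilde b$ for every integer $l$. Let $P_{a,b}u=0$ and $P_{\tilde a,\tilde b}\tilde u=0$, with the same boundary value $f\in C_c^\infty(\Gamma_D)$. Then $u=\tilde u$ on $\{s\ge R\}$. In particular, $\partial_\nu u=\partial_\nu\tilde u$ on $\Gamma_N$.*

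*Proof.* The space $L^2(S)$ has an orthonormal basis of functions $\phi$ with
$$
(-\Delta_h+\kappa^2)\phi=k^2\phi,\qquad -X^2\phi=l^2\phi,\qquad \phi|_{\partial S}=0,
$$
where $k>0$ and $l\in\mathbb Z$. Fix one of them. Put $p=l^2a+b$ and $Y(s)=\int_S\rho^\kappa u\,\phi\,d\omega$. Green's formula on $S$ gives
$$
-Y''+(k^2+p)Y=F,\qquad F(s)=-\int_{\partial S}\rho^\kappa f\,\partial_\nu\phi .
$$
The term $X^2$ contributes no boundary integral, because $X$ is tangent to $\partial S$.

The function $F$ is bounded, vanishes for $s>-R$, and does not depend on $(a,b)$. The function $Y$ is bounded, hence so are $Y''$ and $Y'$. In particular, $Y=c\,e^{-ks}$ for $s\ge R$, for some constant $c$.

Let $Z$ be the homogeneous solution equal to $e^{ks}$ for $s\le-R$. For $s\ge R$ it equals $T_{11}e^{ks}+T_{21}e^{-ks}$. We have $T_{11}\ne0$, since otherwise $Z$ would be an exponentially decaying null function of the positive operator $-\partial_s^2+k^2+p$.

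Integrating $(YZ'-Y'Z)'=FZ$ over $(-\infty,R]$ gives
$$
2k\,T_{11}\,c=\int_{-\infty}^{-R}F(s)e^{ks}\,ds .
$$
So $c$ is the same for $u$ and $\tilde u$. This holds for every basis function $\phi$, which proves the lemma. $\blacksquare$

**Lemma 9.**

1. *Translates and reflections of $p$ are equivalent to $p$.*
2. *If $p\sim\tilde p$, both are supported in $(0,\ell)$, and $E\subset\mathbb Z$ is finite, then*
$$
\sum_{j\in E}p(\cdot-j\ell)\sim\sum_{j\in E}\tilde p(\cdot-j\ell).
$$

*Proof.* Translation by $t$ replaces $T$ by $D_t^{-1}TD_t$, where $D_t=\operatorname{diag}(e^{kt},e^{-kt})$. The reflection $s\mapsto-s$ replaces $T$ by $\Sigma T^{-1}\Sigma$, where $\Sigma$ exchanges the two coordinates. Since $\det T=1$, both operations preserve the diagonal.

The transfer matrix of the first sum in part 2 is the ordered product of the matrices $D_{j\ell}^{-1}TD_{j\ell}$. Each monomial in a diagonal entry of this product contains $T_{12}$ and $T_{21}$ equally often. Since $T_{12}T_{21}=T_{11}T_{22}-1$, the diagonal of the product depends on $T$ only through its diagonal. $\blacksquare$

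**Proof of Theorem 3, part 1, and of Corollary 4.** Take a nonzero $b\ge0$ in $C_c^\infty(-R/2,R/2)$ and $\varepsilon>0$. The potentials
$$
q_t=\varepsilon\rho^{-2}b(s-t),\qquad |t|\le R/2,
$$
are distinct, smooth and nonnegative, and they vanish near the caps. By Lemmas 8 and 9 they have the same data.

Let $w_t$ be the solution for $q_t$ with boundary value $1$. As $\varepsilon\to0$, we have $q_t\to0$ and $w_t\to1$ in $C^\infty$, uniformly in $t$. For small $\varepsilon$, the conductivities $w_t^2$ have the same data by the calculation (7). They are distinct because $q_t=\Delta w_t/w_t$.

Corollary 4 follows for $\delta>0$. The case $\delta=0$ is the theorem of Kenig and Salo. $\blacksquare$

### 4.3. Different conformal structures with the same data

We now need profiles $a$ that remain equivalent after multiplication by any $l^2$, but are not translates or reflections of each other. We obtain them by reflecting individual summands of a sumset. This is the classical construction of homometric sets [13]. Identities between products of transfer matrices also underlie Ylinen's examples [7].

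Fix $r\ge1$, put $\ell=4^{-r}R$, and define
$$
\chi(s)=\varepsilon\exp\Big(-\frac1{(s-\ell/3)(2\ell/3-s)}\Big)\quad\text{for }\ell/3<s<2\ell/3,
$$
with $\chi=0$ elsewhere. Let $Z_+=\{0,1,3\}$ and $Z_-=\{0,2,3\}=3-Z_+$. For a word $\sigma\in\{+,-\}^j$ with $0\le j\le r$, put
$$
E_\sigma=\Big\{\sum_{i=1}^jd_i4^{i-1}:d_i\in Z_{\sigma_i}\Big\},\qquad a_\sigma(s)=\sum_{d\in E_\sigma}\chi(s-d\ell).
$$
Then $a_\sigma$ is supported in $(0,4^j\ell)\subset(-R,R)$, and
$$
a_{-\sigma}(s)=a_\sigma(4^j\ell-s),\qquad a_{(\sigma,\pm)}(s)=\sum_{d\in Z_\pm}a_\sigma(s-d\,4^j\ell). \tag{9}
$$

**Lemma 10.** *For words $\sigma,\tau$ of the same length and every integer $l$, we have $l^2a_\sigma\sim l^2a_\tau$.*

*Proof.* We use induction on the length, the case of length $0$ being trivial. By the induction hypothesis, (9) and Lemma 9(2), the class of $l^2a_{(\sigma,+)}$ does not depend on $\sigma$. Neither does the class of $l^2a_{(\sigma,-)}$. The two classes agree by Lemma 9(1), because $a_{(-\sigma,-)}$ is a reflection of $a_{(\sigma,+)}$. $\blacksquare$

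For $\sigma\in\{+,-\}^r$, let $\mathsf A_\sigma$ be the matrix in (8) with $a=a_\sigma$. Its inverse $G_\sigma=\mathsf A_\sigma^{-1}$ is a smooth metric on $\mathbb B$.

**Lemma 11.** *If $G_\sigma$ and $G_\tau$ are conformally diffeomorphic, then $\tau=\pm\sigma$.*

*Proof. Step 1: locating the layers.* Write $a=a_\sigma$. Outside $\operatorname{supp}a\times S$, the metric $G_\sigma$ is Euclidean. We show that it is not conformally flat on any nonempty open subset of $\{a>0\}\times S$.

On a dense open subset of $S$, use the coordinates
$$
\omega=(\sin\varphi\cos\vartheta,\ \sin\varphi\sin\vartheta,\ \xi\cos\varphi),\qquad 0<\varphi<\pi/2,\quad \xi\in S^{n-3}.
$$
When $n=3$, we have $\xi=1$ and the terms in $d\xi$ are absent. In these coordinates $X=\partial_\vartheta$. By (8), $G_\sigma$ is conformal to
$$
d\vartheta^2+g',\qquad g'=H\,(ds^2+d\varphi^2+\cos^2\!\varphi\,d\xi^2),\qquad H=\frac1{\sin^2\varphi}+a(s).
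$$

If a product $d\vartheta^2+g'$ is conformally flat, then $g'$ has locally constant sectional curvature. For $n=3$, this is the vanishing of the Cotton tensor. For $n\ge4$, the Weyl tensor vanishes and so do the curvature components involving $\partial_\vartheta$. This forces the Schouten tensor to be a multiple of $g'$ on the second factor, and Schur's lemma applies.

The $(s,\varphi)$-surfaces are totally geodesic for the warped product $g'$. Hence conformal flatness on a coordinate box would force $H(ds^2+d\varphi^2)$ to have constant Gauss curvature $K$. This means
$$
-2KH^3=H(H_{ss}+H_{\varphi\varphi})-H_s^2-H_\varphi^2 .
$$
Put $z=1/\sin^2\varphi$, so that $z_\varphi^2=4z^3-4z^2$ and $z_{\varphi\varphi}=6z^2-4z$. The equation becomes
$$
-2K(z+a)^3=2z^3+6az^2+(a''-4a)z+aa''-(a')^2 .
$$
Comparing coefficients of $z^3$ and of $z$ gives $K=-1$ and
$$
a''=4a+6a^2
$$
on an interval where $a>0$. On such an interval $a$ is a translate of $\chi$, which is analytic where it is positive. So $\chi$ would satisfy this equation on all of $[\ell/3,2\ell/3]$. Since $\chi=\chi'=0$ at $\ell/3$, uniqueness for ordinary differential equations would give $\chi=0$. This is a contradiction.

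*Step 2: recovering their positions.* By Step 1, $\operatorname{supp}a_\sigma\times S$ is the closure of the set of interior points having no conformally flat neighbourhood. A conformal diffeomorphism therefore maps it onto $\operatorname{supp}a_\tau\times S$.

Each of these sets consists of $3^r$ slabs. The slabs and the components of their complement form a chain under adjacency. The diffeomorphism either preserves or reverses the order of this chain.

Consider a gap $[s_1,s_2]\times S$ between consecutive slabs. The infimum of $\int|d\psi|^n\,dV$ over smooth functions equal to $0$ on one end face and $1$ on the other is a conformal invariant. We may compute it in the metric $ds^2+h$. By Hölder's inequality it equals $\operatorname{vol}(S)(s_2-s_1)^{1-n}$, with equality for $\psi$ affine in $s$.

So the sequences of gap lengths for $\sigma$ and $\tau$ agree, possibly after reversal. Both $E_\sigma$ and $E_\tau$ have minimum $0$, so $E_\tau=E_\sigma$ or $E_\tau=E_{-\sigma}$. Finally, $4^{i-1}\in E_\sigma$ if and only if $\sigma_i=+$. Hence $\tau=\pm\sigma$. $\blacksquare$

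### 4.4. Proof of Theorem 3, part 2

Choose $r$ with $2^{r-1}\ge m$, and consider the words $\sigma$ of length $r$ with $\sigma_1=+$. Put $P_\sigma=P_{a_\sigma,0}$. By Lemmas 8 and 10, all the $P_\sigma$ have the same Dirichlet-to-Neumann map $\Lambda$ from $\Gamma_D$ to $\Gamma_N$.

It remains to remove the zeroth-order term of $P_\sigma$. As in [2], we do this with a conformal factor. Put $\mathsf d_\sigma=(\det\mathsf A_\sigma)^{1/(n-2)}$, and consider the problem
$$
P_\sigma w=-\mu\,\mathsf d_\sigma\,w^{\frac{n+2}{n-2}},\qquad w|_{\partial\mathbb B}=1. \tag{10}
$$
At $(\varepsilon,\mu)=(0,0)$ it has the solution $w=1$, and its linearization there is the Dirichlet Laplacian. The implicit function theorem in $C^{2,1/2}(\mathbb B)$ gives positive solutions $w_\sigma$ for all small $(\varepsilon,\mu)$, simultaneously for the finitely many words. By Schauder estimates they are smooth, and they tend to $1$ in $C^\infty$ as $(\varepsilon,\mu)\to0$.

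Define
$$
g_\sigma=\mathsf d_\sigma\,w_\sigma^{4/(n-2)}\,G_\sigma .
$$
Then $\sqrt{\det g_\sigma}=\mathsf d_\sigma w_\sigma^{2n/(n-2)}$ and $\sqrt{\det g_\sigma}\;g_\sigma^{-1}=w_\sigma^2\mathsf A_\sigma$. By (8) and (10),
$$
w_\sigma P_\sigma(w_\sigma u)=-\operatorname{div}(w_\sigma^2\mathsf A_\sigma\nabla u)+(w_\sigma P_\sigma w_\sigma)u=\sqrt{\det g_\sigma}\,(-\Delta_{g_\sigma}-\mu)u .
$$
In particular, $\mu$ is not a Dirichlet eigenvalue of $-\Delta_{g_\sigma}$.

At points of the caps we have $g_\sigma=g_E$. If $u$ has boundary value in $C_c^\infty(\Gamma_D)$, then $w_\sigma u$ has the same boundary value. It also has the same normal derivative on $\Gamma_N$, because $u=0$ and $w_\sigma=1$ there. Hence
$$
\Lambda_{g_\sigma}(\mu)=\Lambda\quad\text{for every }\sigma .
$$
By Lemma 11, no two of the $g_\sigma$ are conformally diffeomorphic.

If $\lambda=0$, take $\mu=0$. Then $g_\sigma\to g_E$ in $C^\infty$ as $\varepsilon\to0$.

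If $\lambda\ne0$, take a small $\mu$ of the same sign as $\lambda$, and use the metrics $(\mu/\lambda)g_\sigma$. At frequency $\lambda$ they all have the data $(\lambda/\mu)^{1/2}\Lambda$. $\blacksquare$
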